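\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\title{The exact threshold for the periodic spectral localizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{defini}[theo]{Definition}
\newtheorem{proposi}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\NM}{{\mathbb N}}
\newcommand{\QM}{{\mathbb Q}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\SM}{{\mathbb S}}
\newcommand{\TM}{{\mathbb T}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\BM}{{\mathbb B}}
\newcommand{\Aa}{{\cal A}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Qq}{{\cal Q}}
\newcommand{\Ss}{{\cal S}}
\newcommand{\one}{{\bf 1}}
\newcommand{\per}{{\mbox{\rm\tiny per}}}
\newcommand{\PL}{L^{\mbox{\rm\tiny per}}}
\newcommand{\Ch}{{\rm Ch}}
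\newcommand{\Ker}{{\rm Ker}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\Sig}{{\rm Sig}}
\newcommand{\spec}{{\rm spec}}
\newcommand{\rk}{{\rm rk}}

\begin{document}

\maketitle

\begin{abstract}
Doll, Loring and Schulz-Baldes proved that the half-signature of their periodic spectral localizer is the Chern number of a periodic Hamiltonian with gap $g$, provided the side of the torus exceeds a large multiple of $d^4g^{-6}$. Here the exact threshold for this formula is determined in every even dimension $d$, in terms of the commutators of the Hamiltonian with the exponentiated position operators. It corresponds to a side of order $d\,g^{-2}$, with an asymptotically optimal constant. No finite range is required. For arbitrary values of the energy scale in the localizer, the half-signature is shown to be an alternating binomial sum of Chern numbers whenever these are defined by spectral gaps and the torus exceeds an explicit size.

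\vspace{.1cm}

\noindent MSC 2010: 46L80, 81V70, 47A55, 81R60
\end{abstract}

\section{Overview}
\label{sec-Overview}

The spectral localizer \cite{LS1,LS2,DSW} expresses the Chern number of an insulator through the signature of a finite matrix. In \cite{DLS}, Doll, Loring and Schulz-Baldes introduced a variant for periodic boundary conditions and proved that it yields the Chern number on a sufficiently large torus. Their criterion, which is still the one quoted in a recent implementation \cite{CP2K}, requires sizes far beyond numerical reach, and they point out that its dependence on the gap is unlikely to be the true one. This work replaces it by a criterion that cannot be improved, and also computes the signature in the parameter regimes where it differs from the Chern number.

\vspace{.2cm}

Let us begin with the set-up. The dimension $d\geq 2$ is even and $X_1,\ldots,X_d$ are the position operators on $\Hh=\ell^2(\ZM^d,\CM^L)$. For $\rho\in\NM$, let $\Aa_\rho$ be the norm closure of the finite-range operators on $\Hh$ that commute with the translations by $2\rho\,\ZM^d$. For such a finite-range operator $T$ and $\varphi\in\TM^d=(\RM/2\pi\ZM)^d$, let $T(\varphi)$ denote its action on the functions with $\psi(x+2\rho a)=e^{\imath \varphi\cdot a}\psi(x)$ for all $a\in\ZM^d$. By restriction, these functions are identified with vectors in $\Hh_\rho=\ell^2(\{-\rho+1,\ldots,\rho\}^d,\CM^L)$. The map $T\mapsto T(\cdot)$ extends to the Bloch-Floquet isomorphism $\Aa_\rho\cong C(\TM^d,\BM(\Hh_\rho))$, and $T^\per_\rho=T(0)$ is the restriction with periodic boundary conditions. A projection $P\in\Aa_\rho$ thus defines a vector bundle over $\TM^d$ and has a strong Chern number $\Ch_d(P)\in\ZM$, see \cite{PSB}. This number is invariant under norm-continuous deformations and vanishes if $P(\varphi)$ is constant.

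\begin{defini}[\cite{DLS}]
Let $H=H^*\in\Aa_\rho$ and $\eta>0$. The periodic spectral localizer is the matrix on $\Hh_\rho\otimes\CM^{2^{d/2}}$ given by
\begin{equation}
\label{eq-PL}
\PL_{\eta,\rho}
\;=\;
\sum_{j=1}^d\sin(\tfrac{\pi}{\rho}X_j)\,\gamma_j
\;+\;
\Big(\sum_{j=1}^d\big(\one-\cos(\tfrac{\pi}{\rho}X_j)\big)-\frac{1}{\eta}\,H^\per_\rho\Big)\gamma_{d+1}
\;,
\end{equation}
where $\gamma_1,\ldots,\gamma_{d+1}$ are anticommuting selfadjoint unitaries acting irreducibly on $\CM^{2^{d/2}}$.
\end{defini}

There are two inequivalent choices of the $\gamma_j$, and they give opposite signatures. Throughout, the choice is the one matching the sign convention for $\Ch_d$ in the following result, which is Theorem~3 of \cite{DLS}. Let $H$ be invertible and of range at most $\frac{\rho}{2}$, and set $g_0=\|H^{-1}\|^{-1}$ and $M=\max_j\|[X_j,H]\|$. If
\begin{equation}
\label{eq-Old}
\rho\,\geq\,15\cdot 10^6\,\frac{d^4M\|H\|^3\eta^2}{g_0^6}\;,
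\qquad
\eta\,\geq\,\frac{g_0}{4}\;,
\qquad
\Big(1-\frac{g_0}{\|H\|}\Big)^2+4\Big(1-\frac{\eta}{\|H\|}\Big)\,\leq\,\frac{g_0^2}{4d\eta\|H\|}\;,
\end{equation}
then $(\PL_{\eta,\rho})^2\geq g_0^2/(600\,d\,\eta^2)$, and the Fermi projection $P=\chi(H<0)$ satisfies
\begin{equation}
\label{eq-Index}
\Ch_d(P)\;=\;\frac{1}{2}\,\Sig(\PL_{\eta,\rho})\;.
\end{equation}
The proofs below use this result only through the qualitative fact that \eqref{eq-Index} holds for $H$ of finite range, $\eta\geq\frac54\|H\|$ and all sufficiently large tori.

\vspace{.2cm}

The new criterion is expressed in terms of
$$
\omega_\rho\;=\;\sum_{j=1}^d\;\sup_{|\tau|\leq\pi/\rho}\big\|[e^{\imath\tau X_j},H]\big\|\;.
$$
Duhamel's formula gives $\omega_\rho\leq\pi dM/\rho$ whenever $M$ is finite.

\begin{theo}
\label{theo-Main}
Let $d$ be even, $H=H^*\in\Aa_\rho$, and let $g,\eta>0$ be such that $g\,\one\leq |H|\leq (2\eta-g)\one$. Suppose
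\begin{equation}
\label{eq-Cond}
\omega_\rho\;<\;\omega_c\;,
\qquad\mbox{where}\quad
\omega_c\;=\;\frac{g^2}{\eta}\,\sqrt{4-\frac{g^2}{\eta^2}}\;.
\end{equation}
This holds, in particular, if
\begin{equation}
\label{eq-CondM}
\rho\;>\;\frac{\pi\,d\,M\,\eta}{2\,g^2}\,\Big(1-\frac{g^2}{4\eta^2}\Big)^{-\frac12}\;.
\end{equation}
Then
$$
|\PL_{\eta,\rho}|\;\geq\;\frac{g}{4\eta}\Big(1-\frac{\omega_\rho}{\omega_c}\Big)\one
\qquad\mbox{and}\qquad
\Ch_d(P)\;=\;\frac{1}{2}\,\Sig(\PL_{\eta,\rho})\;.
$$
\end{theo}

The next result shows that $\omega_c$ is the exact threshold. Immediately beyond it, the localizer can be invertible and yet return a wrong integer.

\begin{theo}
\label{theo-Optimal}
Let $d$ be even and $0<g<E\leq 2\eta-g$. Call $H=H^*\in\Aa_\rho$ a counterexample if it has finite range, $|H|\geq g\,\one$, $\|H\|=E$ and $\Ch_d(P)=0$, while $\PL_{\eta,\rho}$ is invertible with non-vanishing signature.

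\vspace{.1cm}

\noindent {\rm (i)} For every $\omega>\omega_c$ and all sufficiently large $\rho$, there is a counterexample with $\omega_\rho<\omega$.

\vspace{.1cm}

\noindent {\rm (ii)} For all sufficiently large $\rho$, there is a counterexample with $\rho>\frac{\pi\,d\,M\,\eta}{2\,g^2}$.
\end{theo}

\begin{remark}
{\rm
By item (ii), the dependence of \eqref{eq-CondM} on each of $d$, $M$, $\eta$ and $g$ is the correct one. The right-hand side of \eqref{eq-CondM} can be lowered at most by its last factor, which never exceeds $2/\sqrt{3}<1.16$ and tends to $1$ as $g/\eta\to0$. Thus the criterion is exact in terms of $\omega_\rho$ and asymptotically exact in terms of $M$. Both statements concern the worst case, and a particular model may well satisfy \eqref{eq-Index} on smaller tori.
\hfill $\diamond$}
\end{remark}

\begin{remark}
{\rm
Theorem~\ref{theo-Main} applies to every invertible $H$ and every $\eta>\frac12\|H\|$, with $g=\min\{g_0,2\eta-\|H\|\}$. The most favorable choice is $\eta=\frac12(\|H\|+g_0)$. For example, if $d=2$ and $M=\|H\|=10\,g_0$, then \eqref{eq-Old} requires $\rho>3\cdot10^{14}$, whereas \eqref{eq-CondM} holds for $\rho\geq174$. Let us also check that the result of \cite{DLS} is contained in Theorem~\ref{theo-Main}. In units where $\|H\|=1$, the last two conditions in \eqref{eq-Old} give $\eta\geq\frac{g_0}{4}$ and $\eta(1-\eta)\leq\frac{g_0^2}{32}$, which forces $\eta\geq\frac{15}{16}$. Hence $g=\frac78g_0$ is allowed. The first condition in \eqref{eq-Old} then implies $\omega_\rho\leq\frac12\omega_c$, so that $|\PL_{\eta,\rho}|\geq\frac{g_0}{10\,\eta}\one$ in every dimension.
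\hfill $\diamond$}
\end{remark}

If the spectrum of $H$ extends beyond $2\eta$, further Chern numbers contribute to the signature. The last result has no restriction on the size of $\|H\|/\eta$.

\begin{theo}
\label{theo-AllEta}
Let $d$ be even, $H=H^*\in\Aa_\rho$ and $0<g\leq\eta$. Suppose that $\spec(H)$ has distance at least $g$ from $\{0,2\eta,\ldots,2d\eta\}$ and that
\begin{equation}
\label{eq-CondAll}
\omega_\rho\;<\;\omega'_c\;,
\qquad\mbox{where}\quad
\omega'_c\;=\;\frac{8\,g^2}{4\eta+5g}\;.
\end{equation}
This holds, in particular, if $\rho>\frac{\pi dM}{2g^2}(\eta+\frac54g)$. Then $|\PL_{\eta,\rho}|\geq\frac{g}{\eta}\big(1-\frac{\omega_\rho}{\omega'_c}\big)\one$ and
\begin{equation}
\label{eq-IndexAll}
\frac{1}{2}\,\Sig(\PL_{\eta,\rho})
\;=\;
\sum_{k=0}^d(-1)^k\binom{d}{k}\,\Ch_d\big(\chi(H<2k\eta)\big)\;.
\end{equation}
\end{theo}

\begin{remark}
{\rm
Formula \eqref{eq-IndexAll} shows that the range $\eta>\frac12\|H\|$ for \eqref{eq-Index} is optimal as well. Let $H=\one-2P$ with $\Ch_d(P)\neq0$, and let $K<\frac{1}{2\eta}<K+1$ for an integer $K\geq1$. On large tori the half-signature is then $(-1)^K\binom{d-1}{K}\Ch_d(P)$, which differs from $\Ch_d(P)$ because $d$ is even. Furthermore, $\omega'_c/\omega_c\to1$ as $g/\eta\to0$, so that \eqref{eq-CondAll} is asymptotically optimal by Theorem~\ref{theo-Optimal}. Whether $\omega'_c$ can be replaced by $\omega_c$ in Theorem~\ref{theo-AllEta} is not decided here.
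\hfill $\diamond$}
\end{remark}

\begin{remark}
{\rm
Let us comment on related work. The remark closing Section~2 of \cite{DLS} states a bound of order $M\|H\|\eta/g_0^3$ for a modified matrix with one more parameter. For the localizer with Dirichlet boundary conditions, the criterion of \cite{LS2,DSW} requires a radius of order $\|H\|\,\|[\sum_jX_j\gamma_j,H]\|/g_0^2$. A local version with better constants is given in \cite{CS}, and other proofs of the index formula in \cite{BSW,vdD}. These results do not concern the matrix \eqref{eq-PL}. The latter has the form of a Hermitian Wilson-Dirac operator, with the positions in the role of the momenta and $H/\eta$ as an operator-valued mass. For a scalar mass and almost commuting link variables, lower bounds are due, among others, to Neuberger \cite{Neu}, Adams \cite{Ada} and Kubota \cite{Kub}. The coefficients in \eqref{eq-IndexAll} are the signed multiplicities of the fermion doublers known from that context \cite{GJK}.
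\hfill $\diamond$}
\end{remark}

The proof differs from that of \cite{DLS} in two ways. First, instead of a lower bound on the square of the localizer, Section~\ref{sec-Gap} proves that a zero mode forces a commutator to be large, with the exact constant. Second, no tapering is used. Section~\ref{sec-Sig} compares different volumes by passing to a covering torus, which causes no loss in the constants, and completes the proofs of Theorems~\ref{theo-Main} and~\ref{theo-AllEta}. Section~\ref{sec-Optimal} constructs the counterexamples of Theorem~\ref{theo-Optimal}. Appendix~\ref{app-Degree} contains a computation of mapping degrees.

\section{Gap estimates}
\label{sec-Gap}

This section only deals with matrices, and energies are measured in units of $\eta$. Let $U=(U_1,\ldots,U_d)$ be commuting unitaries and $h$ a selfadjoint operator on a finite-dimensional Hilbert space. Set
$$
\delta\;=\;\delta(U,h)\;=\;\sum_{j=1}^d\|[U_j,h]\|\;,
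\qquad
s_j\;=\;\frac{U_j-U_j^*}{2\imath}\;,
\qquad
w_j\;=\;\one-\frac{U_j+U_j^*}{2}\;.
$$
Then $0\leq w_j\leq 2$ and $s_j^2=w_j(2-w_j)$. With $\Gamma=\gamma_{d+1}$, $S=\sum_js_j\gamma_j$ and $W=\sum_jw_j$, let us introduce
$$
D\;=\;W+\Gamma S\;,
\qquad
G\;=\;G(U,h)\;=\;S+(W-h)\Gamma\;=\;\Gamma(D-h)\;.
$$
For $U_j=e^{\imath\frac{\pi}{\rho}X_j}$ and $h=\frac1\eta H^\per_\rho$, one has $G=\PL_{\eta,\rho}$.

\begin{lemma}
\label{lem-D}
The matrix $D$ is normal with real part $W$, and one has $\|[h,D]\|\leq\delta$ as well as $G^2\geq S^2-\delta\,\one$. Every eigenvalue $z$ of $D$ and its real part $x$ satisfy
\begin{equation}
\label{eq-SpecD}
0\;\leq\;2x\;\leq\;|z|^2\;\leq\;2x+x^2\;,
\end{equation}
and $|z-l|\geq1$ for all odd integers $l$.
\end{lemma}

\noindent {\bf Proof.} The matrix $\Gamma S$ is skew-adjoint, commutes with $W$ and has square $-\sum_js_j^2$. Hence $D$ is normal with real part $W$. Next, $D=\sum_j(w_j+s_j\Gamma\gamma_j)$. On the two eigenspaces of $\Gamma\gamma_j$, which are invariant under $h$, the $j$th summand equals $\one-U_j$ and $\one-U_j^*$ respectively. As $\|[U_j^*,h]\|=\|[U_j,h]\|$, this gives $\|[h,D]\|\leq\delta$. The bound on $G^2$ follows from $\|[s_j,h]\|\leq\|[U_j,h]\|$ and
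$$
G^2\;=\;S^2+(W-h)^2-\sum_{j=1}^d[s_j,h]\,\gamma_j\Gamma\;.
$$
On a joint eigenspace of the $U_j$, the $w_j$ are numbers in $[0,2]$, one has $x=\sum_jw_j$, and for real $l$
$$
|z-l|^2\;=\;(x-l)^2+\sum_{j=1}^dw_j(2-w_j)\;=\;l^2+2(1-l)x+\sum_{i\neq j}w_iw_j\;.
$$
The case $l=0$ gives \eqref{eq-SpecD}. As observed in \cite{Neu}, the right-hand side is affine in each $w_j$ and hence takes its minimum on $\{0,2\}^d$. For odd $l$, its values there are squares of odd integers.
\hfill $\Box$

\vspace{.2cm}

The following lemma is the source of the constant $\omega_c$.

\begin{lemma}
\label{lem-Key}
Let $0<g\leq1$. Let $h$ be a selfadjoint matrix with $g\,\one\leq|h|\leq(2-g)\one$, and $D$ a normal matrix on the same space whose eigenvalues satisfy \eqref{eq-SpecD}. If $\psi$ is a unit vector with $h\psi=D\psi$, then
$$
\|[h,D]\psi\|\;\geq\;g^2\sqrt{4-g^2}\;.
$$
\end{lemma}

\noindent {\bf Proof.} The hypothesis is preserved when $g$ is decreased, so by continuity one can assume $g<1$. Set
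$$
a\;=\;g^2\;,\qquad
m(z)\;=\;z^2-az+a\;,\qquad
\nu\;=\;\frac{1-g^2}{1+g^3}\;\in\;(0,1)\;.
$$
The roots of $m$ are the intersection points of the circles $|z|=g$ and $|z-1|=1$. The number $\nu$ satisfies
\begin{equation}
\label{eq-nu}
\frac{1}{\nu}-1\;=\;\frac{a}{1-g}\;,\qquad 1-a-\nu\;=\;\nu\,a\,g\;.
\end{equation}
Let us write $\langle T\rangle=\langle\psi,T\psi\rangle$ and $\phi=(h^2-a)\psi$. From $h\psi=D\psi$ one gets
$$
[h,D]\psi\;=\;(h^2-D^2)\psi\;=\;\phi+(a-D^2)\psi\;,
\qquad
(a-D^2)\psi\;=\;a(2-h)\psi-m(D)\psi\;.
$$
Using $2|\langle\phi,m(D)\psi\rangle|\leq\frac1\nu\|\phi\|^2+\nu\|m(D)\psi\|^2$ and \eqref{eq-nu}, it follows that
\begin{align}
\|[h,D]\psi\|^2
&\;=\;
\|\phi\|^2+2a\,\langle\phi,(2-h)\psi\rangle-2\,\Re e\,\langle\phi,m(D)\psi\rangle+\|(a-D^2)\psi\|^2
\nonumber\\
&\;\geq\;
a\,\Big\langle(h^2-a)\Big(2(2-h)-\frac{h^2-a}{1-g}\Big)\Big\rangle
+\big\langle|a-D^2|^2-\nu\,|m(D)|^2\big\rangle\;.
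\label{eq-Split}
\end{align}

The last term is bounded by spectral calculus of $D$. For an eigenvalue $z$ with real part $x$, set $R=|z|^2$ and $n=R-2x$. By \eqref{eq-SpecD}, $x\geq0$ and $0\leq n\leq x^2$. The identities $|a-z^2|^2=(a+R)^2-4ax^2$, $4x^2=R^2-n(R+2x)$ and $m(z)=(2x-a)z-(R-a)$ lead to
\begin{align*}
|a-z^2|^2&\;=\;a^2(4-a)+2a(2-a)(R-a)+(1-a)(R-a)^2+a\,n\,(R+2x)\;,\\
|m(z)|^2&\;=\;(R-a)^2+a\,n\,(a-2x)\;.
\end{align*}
Due to \eqref{eq-nu} and $\nu\leq1$, therefore
$$
|a-z^2|^2-\nu\,|m(z)|^2
\;\geq\;
a^2(4-a)+2a(2-a)(R-a)+\nu\,a\,\big[\,g(R-a)^2+n(R+4x-a)\,\big]\;.
$$
The square bracket is non-negative. This is clear if $R+4x\geq a$. Otherwise $0\leq4x<a-R$, so that $n\leq x^2\leq(R-a)^2$ and $n(R+4x-a)\geq-an\geq-g(R-a)^2$. As $\|D\psi\|=\|h\psi\|$, one concludes that
$$
\big\langle|a-D^2|^2-\nu\,|m(D)|^2\big\rangle\;\geq\;a^2(4-a)+2a(2-a)\,\langle h^2-a\rangle\;.
$$
Inserting this into \eqref{eq-Split} gives
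$$
\|[h,D]\psi\|^2\;\geq\;a^2(4-a)+a\,\big\langle(h^2-a)\,q(h)\big\rangle\;,
\qquad
q(y)\;=\;2(4-a-y)-\frac{y^2-a}{1-g}\;.
$$
For $|y|\leq2-g$ one has $4-a-y\geq2+g-g^2\geq2$ and $y^2-a\leq4(1-g)$, hence $q(y)\geq0$. Since also $h^2\geq a$, the last expectation is non-negative.
\hfill $\Box$

\begin{proposi}
\label{prop-GapSharp}
Let $0<g\leq1$ and $g\,\one\leq|h|\leq(2-g)\one$. If $\delta<\delta_c=g^2\sqrt{4-g^2}$, then
$$
|G(U,h)|\;\geq\;\frac{g}{4}\Big(1-\frac{\delta}{\delta_c}\Big)\one\;.
$$
\end{proposi}

\noindent {\bf Proof.} Let $G\psi=\lambda\psi$ with $\|\psi\|=1$ and set $\mu=|\lambda|/g$. One can assume $\mu<1$. The selfadjoint matrix $h'=h+\lambda\Gamma$ satisfies $h'\psi=D\psi$ and $g'\one\leq|h'|\leq(2-g')\one$ with $g'=(1-\mu)g$. As $[\Gamma,D]=2S$, Lemmas~\ref{lem-Key} and~\ref{lem-D} give
$$
(1-\mu)^2\,\delta_c\;\leq\;(g')^2\sqrt{4-(g')^2}\;\leq\;\|[h',D]\psi\|\;\leq\;\delta+2\mu g\,\|S\psi\|\;.
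$$
Again by Lemma~\ref{lem-D}, $\|S\psi\|^2\leq\lambda^2+\delta\leq3g^2$, and thus $g\|S\psi\|\leq\sqrt3\,g^2\leq\delta_c$. Therefore $(1-4\mu)\delta_c\leq\delta$, which is the claim.
\hfill $\Box$

\vspace{.2cm}

Next the upper bound on $|h|$ is dropped. The proof uses the classical series and integral solutions of the Sylvester equation, see \cite{BDM}.

\begin{proposi}
\label{prop-GapAll}
Let $0<g\leq1$ and let $\spec(h)$ have distance at least $g$ from $\{0,2,\ldots,2d\}$. If $\delta<\delta'_c=\frac{8g^2}{4+5g}$, then
$$
|G(U,h)|\;\geq\;g\Big(1-\frac{\delta}{\delta'_c}\Big)\one\;.
$$
\end{proposi}

\noindent {\bf Proof.} Let $Q_0,\ldots,Q_{d+1}$ be the spectral projections of $h$ for the intervals $I_0=(-\infty,0)$, $I_k=(2k-2,2k)$ with $1\leq k\leq d$, and $I_{d+1}=(2d,\infty)$. Set $Q_k^\perp=\one-Q_k$, $T_k=Q_kDQ_k^\perp$ and $C_k=Q_k[h,D]Q_k^\perp$. Then $[h,T_k]=C_k$, $\|C_k\|\leq\delta$, and
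\begin{equation}
\label{eq-Blocks}
D-h\;=\;\sum_{k=0}^{d+1}Q_k(D-h)Q_k\;+\;\sum_{k=0}^{d+1}T_k\;.
\end{equation}
Further set $\beta=\frac{\delta}{2g}$, so that $\beta<\frac{4g}{4+5g}\leq\frac49$.

\vspace{.1cm}

Let us first bound the second sum in \eqref{eq-Blocks}. For $1\leq k\leq d$, introduce the functions
$$
p_k(y)\;=\;\frac{1}{1-(y-2k+1)^2}\;=\;\frac{1}{2(y-2k+2)}-\frac{1}{2(y-2k)}\;,
$$
and let $p_0(y)=-\frac{1}{2y}$ and $p_{d+1}(y)=\frac{1}{2(y-2d)}$. Then, for all $k$ and all vectors $\phi,\psi$,
\begin{equation}
\label{eq-Tk}
|\langle\phi,T_k\psi\rangle|\;\leq\;\delta\,\langle\phi,p_k(h)Q_k\phi\rangle^{\frac12}\,\langle\psi,-p_k(h)Q_k^\perp\psi\rangle^{\frac12}\;.
\end{equation}
Indeed, for $1\leq k\leq d$ the matrix $h_k=h-(2k-1)$ satisfies $|h_k|\leq1-g$ on the range of $Q_k$ and $|h_k|\geq1+g$ on the range of $Q_k^\perp$. With inverses taken on the latter space, telescoping gives
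\begin{equation}
\label{eq-Series}
T_k\;=\;-\sum_{n\geq0}h_k^n\,C_k\,h_k^{-n-1}Q_k^\perp\;,
\end{equation}
and \eqref{eq-Tk} is the Cauchy-Schwarz inequality for this sum. For $k=0$ one argues in the same way with $T_0=-\int_0^\infty e^{th}C_0\,e^{-th}\,dt$, and for $k=d+1$ one replaces $h$ by $2d-h$. Now $\sum_{k=0}^{d+1}p_k=0$, and therefore
$$
-\sum_{k=0}^{d+1}p_k(h)Q_k^\perp\;=\;\sum_{k=0}^{d+1}p_k(h)Q_k\;\leq\;\frac{1}{g(2-g)}\,\one\;.
$$
Summing \eqref{eq-Tk} over $k$ and applying the Cauchy-Schwarz inequality once more yields $\|\sum_kT_k\|\leq\frac{\delta}{g(2-g)}=\frac{2\beta}{2-g}$.

\vspace{.1cm}

For the first sum in \eqref{eq-Blocks}, let $\phi$ be a unit vector in the range of $Q_k$. If $k=0$ or $k=d+1$, then $\|Q_k(D-h)\phi\|\geq|\langle\phi,(W-h)\phi\rangle|\geq g$ because $0\leq W\leq2d$. If $1\leq k\leq d$, then \eqref{eq-Series} with $D^*$ in place of $D$ shows
$$
\|Q_k^\perp DQ_k\|\;\leq\;\delta\sum_{n\geq0}\frac{(1-g)^n}{(1+g)^{n+1}}\;=\;\beta\;.
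$$
By Lemma~\ref{lem-D}, $\|(D-2k+1)\phi\|\geq1$, so that $\|Q_k(D-2k+1)\phi\|\geq\sqrt{1-\beta^2}$. Hence
$$
\|Q_k(D-h)\phi\|\;\geq\;\sqrt{1-\beta^2}-(1-g)\;=\;g-\frac{\beta^2}{1+\sqrt{1-\beta^2}}\;\geq\;g-\frac{9}{17}\,\beta^2\;,
$$
where $\beta\leq\frac49$ was used. As $|G|=|D-h|$, the two bounds combine to
$$
|G|\;\geq\;g-\frac{9}{17}\,\beta^2-\frac{2\beta}{2-g}
\;\geq\;
g-\beta-\beta g\,\Big[\frac{1}{2-g}+\frac{36}{17(4+5g)}\Big]\;.
$$
The square bracket is convex in $g\in[0,1]$, with values $\frac{35}{34}$ and $\frac{21}{17}$ at the endpoints. It is thus at most $\frac54$. Since $\beta(1+\frac54g)=g\,\delta/\delta'_c$, the claim follows.
\hfill $\Box$

\section{Signature of the periodic spectral localizer}
\label{sec-Sig}

The bounds of Section~\ref{sec-Gap} hold for arbitrary commuting unitaries. This freedom is now used to pass from the given torus to a large one. The homotopy below is the rotation familiar from the Whitehead lemma in $K$-theory. Note that $\Aa_\rho\subset\Aa_{N\rho}$ for all $N\in\NM$.

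\begin{proposi}
\label{prop-Cover}
Let $H=H^*\in\Aa_\rho$ and $\delta_0>0$. Suppose that, on every finite-dimensional Hilbert space, $G(U,h)$ is invertible whenever $\spec(h)\subset\spec(\frac1\eta H)$ and $\delta(U,h)<\delta_0$. If $\omega_\rho<\eta\,\delta_0$, then
$$
\Sig(\PL_{\eta,\rho})\;=\;\Sig(\PL_{\eta,N\rho})
$$
for all sufficiently large $N\in\NM$.
\end{proposi}

\noindent {\bf Proof.} On $\Hh_{N\rho}$ consider $h=\frac1\eta H^\per_{N\rho}$ and $u_j=e^{\imath\frac{\pi}{N\rho}X_j}$. For $n\in\{0,\ldots,N\}^d$ set $u^n=(u_1^{n_1},\ldots,u_d^{n_d})$. The map $T\mapsto T^\per_{N\rho}$ is a unital $*$-homomorphism on $\Aa_{N\rho}$. Hence $\spec(h)\subset\spec(\frac1\eta H)$ and $\delta(u^n,h)\leq\omega_\rho/\eta$, so that $G(u^n,h)$ is invertible. Let
$$
\sigma(n)\;=\;\Sig\big(G(u^n,h)\big)\;.
$$
Because $H$ is a norm limit of finite-range operators, $\|[u_j,h]\|\to0$ as $N\to\infty$. Let $N$ be so large that $\omega_\rho/\eta+2\|[u_j,h]\|<\delta_0$ for all $j$.

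\vspace{.1cm}

Fix $j$ and suppose $1\leq n_j\leq N-1$. On $\Hh_{N\rho}\oplus\Hh_{N\rho}$, set $U_i(t)=u_i^{n_i}\oplus u_i^{n_i}$ for $i\neq j$ and
$$
U_j(t)\;=\;u_j^{n_j}
\begin{pmatrix}u_j&0\\0&\one\end{pmatrix}
O_t
\begin{pmatrix}u_j^*&0\\0&\one\end{pmatrix}
O_t^*\;,
\qquad
O_t\;=\;\begin{pmatrix}\cos t&-\sin t\\ \sin t&\cos t\end{pmatrix}\;.
$$
These $d$ unitaries commute, and the Leibniz rule gives $\delta(U(t),h\oplus h)\leq\omega_\rho/\eta+2\|[u_j,h]\|<\delta_0$. Thus the signature of $G(U(t),h\oplus h)$ does not depend on $t$. Since $U_j(0)=u_j^{n_j}\oplus u_j^{n_j}$ and $U_j(\frac\pi2)=u_j^{n_j+1}\oplus u_j^{n_j-1}$, one obtains
$$
2\,\sigma(n)\;=\;\sigma(n+e_j)+\sigma(n-e_j)\;,
$$
where $e_j$ is the $j$th unit vector. Therefore $\sigma$ is affine in each $n_j$. If $n_j=0$, then $s_j=0$ and $G(u^n,h)$ anticommutes with $\gamma_j$, so that $\sigma(n)=0$. It follows that $\sigma(n)=n_1\cdots n_d\,\sigma(1,\ldots,1)$, and in particular
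$$
\sigma(N,\ldots,N)\;=\;N^d\;\Sig(\PL_{\eta,N\rho})\;.
$$

On the other hand, $H$ and $V_j=e^{\imath\frac{\pi}{\rho}X_j}$ lie in $\Aa_\rho$, and the Bloch-Floquet fibers of $V_j$ do not depend on $\varphi$. Decomposing the $2N\rho$-periodic functions according to the characters of the translations by $2\rho\,\ZM^d$ gives the unitary equivalence
$$
G\big((u_1^N,\ldots,u_d^N),h\big)\;\cong\;\bigoplus_{\varphi\in\TM^d,\;N\varphi=0}G\big(V,\tfrac1\eta H(\varphi)\big)\;.
$$
For every $\varphi\in\TM^d$ one has $\spec(H(\varphi))\subset\spec(H)$ and $\delta(V,\frac1\eta H(\varphi))\leq\omega_\rho/\eta$. Hence $G(V,\frac1\eta H(\varphi))$ is a continuous family of invertible matrices, equal to $\PL_{\eta,\rho}$ at $\varphi=0$. Consequently $\sigma(N,\ldots,N)=N^d\,\Sig(\PL_{\eta,\rho})$, which concludes the proof.
\hfill $\Box$

\vspace{.2cm}

On large tori, a qualitative argument is sufficient. It is based on the standard device of viewing asymptotically commuting matrices as commuting elements of a quotient algebra.

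\begin{proposi}
\label{prop-Large}
Let $H=H^*\in\Aa_\rho$ have no spectrum in $\{0,2\eta,\ldots,2d\eta\}$. For all sufficiently large $N$, the matrix $\PL_{\eta,N\rho}$ is invertible and its half-signature is the right-hand side of \eqref{eq-IndexAll}.
\end{proposi}

\noindent {\bf Proof.} Let $\Sigma\subset\RM\setminus\{0,2,\ldots,2d\}$ be a finite union of compact intervals containing $\spec(\frac1\eta H)$. Let $\Qq$ be the $C^*$-algebra of bounded sequences $(T_N)_{N\in\NM}$ with $T_N\in\BM(\Hh_{N\rho})$, modulo the sequences tending to $0$ in norm. The sequences $e^{\imath\frac{\pi}{N\rho}X_j}$ and $\frac1\eta H^\per_{N\rho}$ commute in $\Qq$. Hence they are the images of the functions $e^{\imath\theta_j}$ and $y$ of $(\theta,y)\in\TM^d\times\Sigma$ under a unital $*$-homomorphism $\Phi:C(\TM^d\times\Sigma)\to\Qq$. The sequence $(\PL_{\eta,N\rho})_N$ represents $\Phi(f\cdot\gamma)$, where $\gamma=(\gamma_1,\ldots,\gamma_{d+1})$ and
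\begin{equation}
\label{eq-f}
f(\theta,y)\;=\;\Big(\sin\theta_1,\ldots,\sin\theta_d,\;\sum_{j=1}^d(1-\cos\theta_j)-y\Big)\;\in\;\RM^{d+1}\;.
\end{equation}
This vector can only vanish for $y\in\{0,2,\ldots,2d\}$. Thus $\Phi(f\cdot\gamma)$ is invertible, and $|\PL_{\eta,N\rho}|$ is bounded below by a positive constant for large $N$. In particular, neither side of the claimed identity changes under a small perturbation of $H$ within $\Aa_\rho$, and one can assume from now on that $H$ has finite range.

\vspace{.1cm}

A projection in a matrix algebra over $\Qq$ lifts to a sequence of projections. For large $N$, their ranks depend only on its equivalence class. This defines a group homomorphism $\rk:K_0(\Qq)\to\prod_N\ZM/\bigoplus_N\ZM$. With the class $b(f)\in K_0(C(\TM^d\times\Sigma))$ defined in \eqref{eq-b} below, $\rk(\Phi_*b(f))$ is the sequence $\frac12\Sig(\PL_{\eta,N\rho})$.

\vspace{.1cm}

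Now choose $\Lambda\geq\frac54(2d+\max_{y\in\Sigma}|y|)$ and set $f_k(\theta,y)=f(\theta,\frac{y-2k}{\Lambda})$ for $k=0,\ldots,d$. Then $\Phi(f_k\cdot\gamma)$ is represented by the periodic spectral localizers of the invertible finite-range operator $H-2k\eta$, with parameter $\Lambda\eta\geq\frac54\|H-2k\eta\|$. By Theorem~3 of \cite{DLS}, as recalled in Section~\ref{sec-Overview}, $\rk(\Phi_*b(f_k))$ is the constant sequence $\Ch_d(\chi(H<2k\eta))$. The claim follows by applying $\rk\circ\Phi_*$ to the identity of Lemma~\ref{lem-Degree}.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof} of Theorems~\ref{theo-Main} and~\ref{theo-AllEta}. One has $\PL_{\eta,\rho}=G(U,h)$ with $\spec(h)\subset\spec(\frac1\eta H)$ and $\delta(U,h)\leq\omega_\rho/\eta$. When $g$ is replaced by $g/\eta$, the constants $\delta_c$ and $\delta'_c$ become $\omega_c/\eta$ and $\omega'_c/\eta$. Hence Propositions~\ref{prop-GapSharp} and~\ref{prop-GapAll} give the two lower bounds on $|\PL_{\eta,\rho}|$. They also verify the hypothesis of Proposition~\ref{prop-Cover}, with $\delta_0=\omega_c/\eta$ and $\delta_0=\omega'_c/\eta$ respectively. Together with Proposition~\ref{prop-Large}, this shows \eqref{eq-IndexAll} in both cases. In the situation of Theorem~\ref{theo-Main}, $\chi(H<2k\eta)=\one$ for $k\geq1$, so that only the term $\Ch_d(P)$ remains.
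\hfill $\Box$

\section{Optimality of the threshold}
\label{sec-Optimal}

This section proves Theorem~\ref{theo-Optimal}. The counterexamples have $L=1$ and consist of decoupled boxes with flux $\pi$ through each two-dimensional face. Such boxes are known as the unit cells of multipole insulators \cite{BBH}, and their hopping matrix is a weighted form of the signed hypercube matrix in \cite{Hua}.

\vspace{.2cm}

Fix $\rho$ and integers $1\leq n_j<\frac{\rho}{2}$, and set $\alpha_j=\frac{\pi}{\rho}n_j\in(0,\frac\pi2)$ as well as
\begin{equation}
\label{eq-Param}
s\,=\,\Big(\sum_{j=1}^d\sin^2\alpha_j\Big)^{\frac12},
\quad
w\,=\,\sum_{j=1}^d(1-\cos\alpha_j)\,,
\quad
r\,=\,(s^2+w^2)^{\frac12}\,,
\quad
t_j\,=\,\frac{r}{s}\,\sin\alpha_j\,.
\end{equation}
Let $B=\{(\pm n_1,\ldots,\pm n_d)\}\subset\ZM^d$ and identify $\ell^2(B)$ with $(\CM^2)^{\otimes d}$. Then $X_j=n_jZ_j$, where $Z_j$ is the third Pauli matrix in the $j$th factor. Let $A_j$ be the product of $Z_1\cdots Z_{j-1}$ with the first Pauli matrix in the $j$th factor. The $A_j$ are anticommuting selfadjoint unitaries. Moreover, $A_j$ anticommutes with $Z_j$ and commutes with $Z_i$ for $i\neq j$. On $\ell^2(B)$ set
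$$
U_j\;=\;e^{\imath\frac{\pi}{\rho}X_j}\;=\;e^{\imath\alpha_jZ_j}\;,
\qquad
h_0\;=\;\sum_{j=1}^dt_jA_j\;,
$$
so that $h_0^2=r^2\,\one$.

\begin{lemma}
\label{lem-Box}
There is a selfadjoint matrix $h_1$ on $\ell^2(B)$ such that $G(U,h_0+\epsilon h_1)$ is invertible with non-vanishing signature for all sufficiently small $\epsilon>0$.
\end{lemma}

\noindent {\bf Proof.} In terms of the selfadjoint unitaries $E_j=Z_j\gamma_j$ and $F_j=A_j\Gamma$,
$$
G_0\;=\;G(U,h_0)\;=\;\sum_{j=1}^d\sin(\alpha_j)\,E_j+w\,\Gamma-\sum_{j=1}^dt_jF_j\;.
$$
Any two of $E_1,\ldots,E_d,F_1,\ldots,F_d$ anticommute, except that $E_j$ commutes with $F_j$. Furthermore, $\Gamma$ anticommutes with the $E_j$ and commutes with the $F_j$. Hence the $J_j=E_jF_j$ are commuting selfadjoint unitaries which commute with all $E_i$ and $F_i$. They anticommute with $\Gamma$, and thus also with $h_0=\Gamma\sum_it_iF_i$. As $Z_j$ anticommutes with $J_j$ and commutes with the other $J_i$, every sign pattern occurs in the joint spectrum of $J_1,\ldots,J_d$. In particular, the subspace $\Ss$ on which $J_1=\ldots=J_d$ is non-trivial. These relations give
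$$
G_0^2\;=\;2(r^2-Y)\;,
\qquad
Y\;=\;\Pi+w\,h_0\;,
\qquad
\Pi\;=\;\sum_{j=1}^dt_j\sin(\alpha_j)\,J_j\;.
$$
The coefficients in $\Pi$ are positive and add up to $rs$. Therefore $Y^2=\Pi^2+w^2r^2\leq r^4$, and the eigenspace of $Y^2$ for the eigenvalue $r^4$ is exactly $\Ss$. It follows that $\Ker(G_0)\subset\Ss$. On $\Ss$ one has $Y=rsJ_1+wh_0$, where $J_1$ and $h_0$ leave $\Ss$ invariant, are invertible and anticommute. Thus $Y$ is traceless on $\Ss$, so that both $r^2$ and $-r^2$ are eigenvalues. This shows $\Ker(G_0)\neq\{0\}$.

\vspace{.1cm}

Because $d$ is even, the selfadjoint unitary $J=J_1\cdots J_d$ commutes with $G_0$ and is the identity on $\Ss$. For small $\epsilon>0$, the matrices $G_0\pm\epsilon J$ are hence invertible, and their signatures differ by $2\dim\Ker(G_0)$. For one of the two signs, the signature therefore does not vanish. Finally, $\gamma_1\cdots\gamma_d$ is a multiple of $\Gamma$ by irreducibility, so that $J=K\Gamma$ with a selfadjoint matrix $K$ on $\ell^2(B)$. As $G_0\pm\epsilon J=G(U,h_0\mp\epsilon K)$, one of $h_1=\mp K$ has the desired property.
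\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof} of Theorem~\ref{theo-Optimal}. Define $H_\epsilon$ on $\ell^2(\ZM^d)$ as $\eta(h_0+\epsilon h_1)$ on each translate of $B$ by $2\rho\,\ZM^d$, and as multiplication by $-E$ on all other sites. This operator has finite range and its Bloch-Floquet fibers do not depend on $\varphi$, so its Chern number vanishes. On a site outside of $B$, the localizer is a non-zero real linear combination of $\gamma_1,\ldots,\gamma_{d+1}$, which is invertible with signature $0$. By Lemma~\ref{lem-Box}, $H_\epsilon$ is therefore a counterexample for all small $\epsilon>0$, provided that $g<\eta r<E$. For fixed $\rho$, both $\omega_\rho$ and $M$ are continuous in $\epsilon$. Hence the strict inequalities in (i) and (ii) only have to be checked for $H_0$. From $[e^{\imath\tau X_j},h_0]=2\imath\,t_j\sin(\tau n_j)Z_jA_j$ and $[X_j,h_0]=2\,t_jn_jZ_jA_j$ one finds
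$$
\omega_\rho\;=\;2\eta\sum_{j=1}^dt_j\sin\alpha_j\;=\;2\,\eta\,r\,s\;,
\qquad
\frac{\pi M}{\rho}\;=\;2\eta\,\max_{j}\,t_j\alpha_j\;.
$$
These two expressions and $r$ are continuous functions of $\alpha\in[0,\frac\pi2)^d\setminus\{0\}$. Every such $\alpha$ is approached as $\rho\to\infty$ by the choice $n_j=\lfloor\rho\alpha_j/\pi\rfloor+1$. Thus it suffices to find such an $\alpha$ for which $r$ is slightly larger than $g/\eta<1$ and the required inequality holds.

\vspace{.1cm}

For (i), choose $\alpha=(2\arcsin\frac r2,0,\ldots,0)$. Then $w=\frac{r^2}{2}$ and $2\eta rs=\eta r^2\sqrt{4-r^2}$, which tends to $\omega_c$ as $r\to g/\eta$.

\vspace{.1cm}

For (ii), choose all $\alpha_j$ equal to $\alpha_1$ and set $v=1-\cos\alpha_1$. Then $r^2=d(2v+(d-1)v^2)$, so that $\alpha_1$ is a continuous function of $r\in(0,1)$. Moreover, $v<\frac14$ and hence $\alpha_1<1$. Consequently $2v\geq\alpha_1^2-\frac{1}{12}\alpha_1^4$ and $v^2\geq\frac19\alpha_1^4$, which gives $r>\sqrt d\,\alpha_1$. As $t_j=r/\sqrt d$,
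$$
\frac{\pi\,d\,M\,\eta}{2\,g^2\rho}\;=\;\frac{\eta^2r^2}{g^2}\;\frac{\sqrt d\,\alpha_1}{r}\;.
$$
This is smaller than $1$ for $r=g/\eta$, and thus also for slightly larger $r$.
\hfill $\Box$

\appendix

\section{Mapping degrees and $K$-theory classes}
\label{app-Degree}

Let $\Sigma\subset\RM\setminus\{0,2,\ldots,2d\}$ be a finite union of compact intervals. A continuous map $F:\TM^d\times\Sigma\to\RM^{d+1}\setminus\{0\}$ defines the class
\begin{equation}
\label{eq-b}
b(F)\;=\;[\chi(F\cdot\gamma>0)]-2^{\frac d2-1}[1]\;\in\;K_0(C(\TM^d\times\Sigma))\;.
\end{equation}
The count of preimages in the next proof is well known, see \cite{GJK} and Appendix~B of \cite{DLS}.

\begin{lemma}
\label{lem-Degree}
Let $f$ be given by \eqref{eq-f} and $f_k(\theta,y)=f(\theta,\frac{y-2k}{\Lambda})$ with $\Lambda\geq2d+\max_{y\in\Sigma}|y|$. Then
$$
b(f)\;=\;\sum_{k=0}^d(-1)^k\binom dk\,b(f_k)\;.
$$
\end{lemma}

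\noindent {\bf Proof.} Each component of $\TM^d\times\Sigma$ deformation retracts onto a torus $\TM^d\times\{y\}$, so it suffices to prove the identity for fixed $y\in\Sigma$. As $K^0(\TM^d)$ is torsion-free, the Chern character is injective on it. The class $b(F)$ is the pullback under $F/|F|$ of a fixed class of rank $0$ on $\SM^d$, whose Chern character lies in $H^d(\SM^d,\QM)$. Hence the Chern character of $b(F)$ is the mapping degree of $F/|F|$ times a fixed element of $H^d(\TM^d,\QM)$, and it only remains to compare the degrees.

\vspace{.1cm}

Let $\SM^d$ be oriented by the first $d$ coordinates near the south pole $(0,\ldots,0,-1)$. The preimages of this pole under $f(\cdot,y)/|f(\cdot,y)|$ are those $\theta\in\{0,\pi\}^d$ for which the number $k$ of entries equal to $\pi$ satisfies $2k<y$. The Jacobian at such a point is a positive multiple of the diagonal matrix with entries $\cos\theta_j$, and its determinant has sign $(-1)^k$. Thus the degree is the sum of $(-1)^k\binom dk$ over all $k\in\{0,\ldots,d\}$ with $2k<y$. Since $0<|y-2k|/\Lambda\leq1$, the same formula shows that the degree for $f_k(\cdot,y)$ is $1$ if $2k<y$ and $0$ otherwise. This proves the claim.
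\hfill $\Box$

\end{document}
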